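# Electron and muon $g-2$ in the MSSM with flavour-blind soft terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The muon $g-2$ now agrees with the Standard Model, while the electron $g-2$ deviates from it by $-3.9\sigma$ or $+2.1\sigma$, depending on the value used for the fine structure constant. Existing fits in the Minimal Supersymmetric Standard Model (MSSM) rely on soft terms that distinguish selectrons from smuons. It is shown that this is unnecessary. If the slepton masses and the trilinear matrix are all proportional to the identity, the supersymmetric contribution takes the form $a_l=d\,m_l+c\,m_l^2$. It fits both moments, also with opposite signs, for three generations of sleptons with a common mass of 0.8 or even 2 TeV and a long-lived vacuum. We derive a sharp lower bound on the correction to the electron mass in any flavour-conserving one-loop fit, and find that this scenario can saturate it. We also give a condition under which vacuum alignment removes lepton flavour and CP violation exactly, for an arbitrary complex Yukawa matrix.

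## 1 Introduction

The status of the lepton magnetic moments has changed considerably in recent years. The final Fermilab measurement [1] and the 2025 Standard Model (SM) prediction [2] give

$$\Delta a_\mu\equiv a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}.\tag{1}$$

For the electron, comparing the measurement [3] with the predictions based on the caesium [4] and rubidium [5] values of $\alpha$ gives

$$\Delta a_e^{\rm Cs}=(-10.2\pm2.6)\times10^{-13},\qquad \Delta a_e^{\rm Rb}=(3.4\pm1.6)\times10^{-13}.\tag{2}$$

The two values of $\alpha$ disagree, so we treat them as alternatives. Flavour-blind new physics is usually expected to obey the naive scaling [6]

$$a_e^{\rm NP}/a_\mu^{\rm NP}=m_e^2/m_\mu^2 .\tag{3}$$

Eq. (1) would then imply $|a_e^{\rm NP}|<0.4\times10^{-13}$ at $2\sigma$, far below both central values in eq. (2).

Several ways around eq. (3) are known in the MSSM. Badziak and Sakurai [7] fitted the 2019 data,

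$$\Delta a_e=(-8.8\pm3.6)\times10^{-13},\qquad\Delta a_\mu=(27.4\pm7.3)\times10^{-10},\tag{4}$$

by splitting smuons from selectrons. Their fit needs $M_1M_2<0$ and a compressed spectrum, with selectrons and wino below about 200 GeV. Another split spectrum with similarly light sleptons was found in ref. [8]. Endo and Yin [9] obtained multi-TeV selectrons from threshold corrections, and some of their points agree with eq. (1). These points have $|\mu|\gtrsim100$ TeV, a cancellation of 1–4% in the electron mass, and strongly flavour-dependent slepton masses. Selectron–stau mixing was used in ref. [10].

Closest to our approach are large non-universal trilinear terms. They were suggested in ref. [11], which also listed their difficulties: tuning of the lepton masses, charge-breaking minima and flavour violation. A fit with degenerate selectrons and smuons was obtained in ref. [12], using independent non-holomorphic trilinears of opposite sign for the two flavours.

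In this paper we show that no flavour-dependent soft parameter is needed. A single trilinear coupling, common to all three generations, generates a contribution to $a_l$ that is linear in the lepton mass. It allows a fit to eq. (1) together with either value in eq. (2), and also to eq. (4). We then address each of the three difficulties raised in ref. [11].

Some of the ingredients are known. Trilinears that are not proportional to the Yukawa couplings generate lepton masses and dipoles [13, 14]. Interference between tree-level and radiative masses can reverse the sign of $a_e$ [15]. The bound in Section 2 is a sharp MSSM version of the estimate of Czarnecki and Marciano [16], and the idea of dynamical alignment is due to Dimopoulos, Giudice and Tetradis [17].

Section 2 gives the one-loop formulae and the bound. Section 3 presents the flavour-blind scenario, with its vacuum stability and LHC constraints. Section 4 treats the alignment, and Section 5 concludes.

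## 2 Supersymmetric contributions to lepton mass and magnetic moment

Let $y_l$ and $T_l$ be the Yukawa and trilinear couplings of a lepton $l$. The left-right entry of the slepton mass matrix is $T_lv_d-y_l\mu v_u$, where $v_u=v\sin\beta$, $v_d=v\cos\beta$ and $v=174$ GeV. We take the parameters to be real.

There are four classes of chirally enhanced one-loop diagrams: wino–higgsino ($W$), bino–higgsino with a left- or right-handed slepton ($L$, $R$), and bino with slepton mixing ($B$). Each contributes to both the mass and the magnetic moment:

$$m_l=y_lv_d+\sum_i\delta m_i,\qquad a_l^{\rm SUSY}=m_l\sum_iD_i .\tag{5}$$

Solving the first equation for $y_l$ resums the enhanced corrections. To first order in the Higgs expectation values one has [13, 18–20]

$$\begin{aligned}
(\delta m_W,D_W)&=k_2M_2\,\mu y_lv_u\,\big(-\tfrac32\bar P,\ \bar C-\tfrac12\bar N\big)(M_2^2,\mu^2;m_L^2),\\
(\delta m_L,D_L)&=\tfrac12k_1M_1\,\mu y_lv_u\,(\bar P,\bar N)(M_1^2,\mu^2;m_L^2),\\
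(\delta m_R,D_R)&=-k_1M_1\,\mu y_lv_u\,(\bar P,\bar N)(M_1^2,\mu^2;m_R^2),\\
(\delta m_B,D_B)&=k_1M_1(\mu y_lv_u-T_lv_d)\,(\bar P,\bar N)(m_L^2,m_R^2;M_1^2).
\end{aligned}\tag{6}$$

Here $k_1=g'^2/16\pi^2$, $k_2=g^2/16\pi^2$, and $m_{L,R}$ are the slepton soft masses. The symbol $\bar F(a_1,a_2;b)$ denotes the average of $F(a,b)$ over $a$ between $a_1$ and $a_2$, and

$$P=\int_0^1\!w\,dx,\quad N=2\!\int_0^1\!xw^2dx,\quad C=2\!\int_0^1\!(1-x)w^2dx,\quad w=\frac{1-x}{(1-x)a+xb}.\tag{7}$$

In closed form, $b\bar P$, $b^2\bar N$ and $b^2\bar C$ are the difference quotients $[f(r_2)-f(r_1)]/(r_2-r_1)$, at $r_j=a_j/b$, of

$$f_P=\frac{r\ln r}{r-1},\qquad f_N=\frac{r^2-1-2r\ln r}{(1-r)^3},\qquad f_C=\frac{r^2-4r+3+2\ln r}{(1-r)^3}.\tag{8}$$

For $m_L=m_R=\tilde m$ and $r=M_1^2/\tilde m^2$, the functions in the last line of eq. (6) reduce to

$$\tilde m^2\bar P=\frac{1-r+r\ln r}{(1-r)^2},\qquad \tilde m^4\bar N=\frac{1+4r-5r^2+2r(2+r)\ln r}{(1-r)^4}.\tag{9}$$

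All our statements about $a_l^{\rm SUSY}$ refer to eqs. (5) and (6). These omit terms without chiral enhancement, which are of order $10^{-15}$ in $a_e$ for TeV masses, and higher orders in $v$. They also omit QED logarithms [21], which are a 10% effect.

### 2.1 A sharp bound from the lepton mass

Define

$$m_{\rm ch}=\min(m_L,m_R,|M_2|,|\mu|),\qquad \mathcal F_l=\frac1{m_l}\sum_i|\delta m_i| .$$

The first is the lightest charged sparticle mass in the loops. The second measures the loop corrections to the lepton mass, and $\mathcal F_l>1$ signals a cancellation in eq. (5). We now show that

$$\boxed{\ |a_l^{\rm SUSY}|\le\mathcal F_l\,\frac{m_l^2}{m_{\rm ch}^2}\ }\tag{10}$$

for all masses, $\tan\beta$ and $T_l$, and that the coefficient cannot be reduced. The bino may be arbitrarily light. It is enough to prove $|D_i|\le|\delta m_i|/m_{\rm ch}^2$ for each class. We use Chebyshev's integral inequality: the mean of the product of an increasing and a decreasing function is at most the product of their means.

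*Class $B$.* The function $w$ decreases from $1/a$ to $0$. Hence

$$N\le\int_0^1w^2dx\le C,\qquad \int_0^1w^2dx\le \frac Pa .\tag{11}$$

In this class $a\ge m_{\rm ch}^2$ over the whole averaging interval, so $\bar N\le\bar P/m_{\rm ch}^2$.

*Classes $L$ and $R$.* Let $Q_j=(1-x)a_j+xb$, with $a_1=M_1^2$ and $a_2=\mu^2$. Integrating over $a$ first gives

$$|a_2-a_1|\,\bar P=\int_0^1\Big|\ln\frac{Q_2}{Q_1}\Big|dx,\qquad |a_2-a_1|\,\bar N=\int_0^12x(1-x)\Big|\frac1{Q_1}-\frac1{Q_2}\Big|dx .$$

We have $Q_1\ge xm_{\rm ch}^2$ and $Q_2\ge m_{\rm ch}^2$. The logarithmic mean of $1/Q_1$ and $1/Q_2$ is at most their arithmetic mean, so

$$2x(1-x)\Big|\frac1{Q_1}-\frac1{Q_2}\Big|\le x(1-x)\Big(\frac1{Q_1}+\frac1{Q_2}\Big)\Big|\ln\frac{Q_2}{Q_1}\Big|\le\frac{1-x^2}{m_{\rm ch}^2}\Big|\ln\frac{Q_2}{Q_1}\Big| .$$

Again $\bar N\le\bar P/m_{\rm ch}^2$.

*Class $W$.* Here $a,b\ge m_{\rm ch}^2$, and eq. (11) gives $0\le C-N/2\le C$. If $b\le a$, then $Q=(1-x)a+xb$ is decreasing and $Q\ge b$. Chebyshev's inequality with the measure $2(1-x)dx$ yields

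$$C\le\frac2b\int_0^1\frac{(1-x)^3}{Q}dx\le\frac Pb .$$

If $b>a$, change variable to $u=aw\in[0,1]$. The Jacobian $|dx/du|=ab/[a+(b-a)u]^2$ is decreasing. Chebyshev's inequality with the measure $2u\,du$ then gives $\int u^2dx\le\frac23\int u\,dx$, so

$$C\le2\int_0^1 w^2dx\le\frac{4P}{3a}.$$

In both cases $C\le 4P/(3m_{\rm ch}^2)$. Therefore $|D_W|\le\frac89|\delta m_W|/m_{\rm ch}^2$, which completes the proof of eq. (10).

To see that the bound is sharp, take $m_L=m_R=m_{\rm ch}$, $M_2\to\infty$, and $M_1\to0$ at fixed $M_1T_l$. Only class $B$ survives, and eq. (9) gives $D_B/\delta m_B\to1/m_{\rm ch}^2$. This works for either sign of $a_l^{\rm SUSY}$.

The proof does not involve the prefactors in eq. (6), so it also covers complex parameters and non-holomorphic trilinears. For the central values in eq. (2), every flavour-conserving fit must have

$$\mathcal F_e\ge\Big(\frac{m_{\rm ch}}{506\ {\rm GeV}}\Big)^2\quad({\rm Cs}),\qquad \mathcal F_e\ge\Big(\frac{m_{\rm ch}}{876\ {\rm GeV}}\Big)^2\quad({\rm Rb}).\tag{12}$$

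## 3 Flavour-blind soft terms

We take the soft terms at the sparticle mass scale to be

$$\mathbf m_L^2=m_L^2\,\mathbf 1,\qquad \mathbf m_R^2=m_R^2\,\mathbf 1,\qquad \mathbf T=T_0\,\mathbf 1+A\,\mathbf Y .\tag{13}$$

The Yukawa matrix $\mathbf Y$ is then the only source of breaking of the group $U(3)_V$, which rotates left- and right-handed leptons together. The usual definition of universality imposes the larger group $U(3)_L\times U(3)_R$, which forbids $T_0$. It is this stronger assumption that leads to eq. (3).

In this section $\mathbf Y$ is Hermitian with eigenvalues $y_l\ge0$, a property that is derived dynamically in Section 4. A $U(3)_V$ rotation then makes all couplings real and diagonal.

The loop functions in eq. (6) are now the same for all flavours. Separating the terms proportional to $y_l$ from those proportional to $T_0$, we can write

$$m_l=y_lv_d(1+\Delta)+\delta_0,\qquad \sum_iD_i=y_lv_d\,\gamma+\kappa\,\delta_0 .\tag{14}$$

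The constants $\Delta$ and $\gamma$ are read off from eq. (6) and depend neither on $l$ nor on $T_0$. The other two are

$$\delta_0=-k_1M_1T_0v_d\,\bar P,\qquad \kappa=\bar N/\bar P,\tag{15}$$

with arguments $(m_L^2,m_R^2;M_1^2)$. Eliminating $y_l$ gives our main formula,

$$\boxed{\ a_l^{\rm SUSY}=d\,m_l+c\,m_l^2,\qquad c=\frac{\gamma}{1+\Delta},\qquad d=(\kappa-c)\,\delta_0\ }\tag{16}$$

The second term is the usual resummed MSSM contribution. The first is proportional to $T_0$, and its relative weight is $m_\mu/m_e\simeq207$ times larger for the electron than for the muon.

A pair of measured deviations is reproduced by

$$c=\frac{\Delta a_\mu/m_\mu-\Delta a_e/m_e}{m_\mu-m_e},\qquad d=\frac{\Delta a_e}{m_e}-c\,m_e .\tag{17}$$

The resulting values are listed in Table 1.

| Data | $d$ [$10^{-9}\,{\rm GeV}^{-1}$] | $c$ [${\rm TeV}^{-2}$] |
|---|---|---|
| Cs and eq. (1) | $-2.02\pm0.51$ | $0.053\pm0.057$ |
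| Rb and eq. (1) | $0.65\pm0.32$ | $0.028\pm0.057$ |
| 2019, eq. (4) | $-1.86\pm0.71$ | $0.263\pm0.066$ |

*Table 1: Coefficients of eq. (16) required by the data.*

Eq. (16) has three consequences.

First, take any universal spectrum with $M_1\neq0$ and $c\ne\kappa$. A suitable $T_0$ brings $a_e$ to any desired value, and $a_\mu$ shifts by $m_\mu/m_e$ times the shift in $a_e$. For caesium the shift in $a_\mu$ is about $-2.1\times10^{-10}$, a third of the uncertainty in eq. (1).

Second, the two moments have opposite signs whenever $m_e<-d/c<m_\mu$. This window spans more than two orders of magnitude and does not require $M_1M_2<0$.

Third, $c$ is negligible for small $\tan\beta$ or heavy sparticles. In this limit we obtain the parameter-free prediction

$$a_\mu^{\rm SUSY}=\frac{m_\mu}{m_e}\,a_e^{\rm SUSY}=\begin{cases}(-2.1\pm0.5)\times10^{-10}&({\rm Cs}),\\ (0.7\pm0.3)\times10^{-10}&({\rm Rb}).\end{cases}\tag{18}$$

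Both values agree with eq. (1) within $1\sigma$.

We illustrate the scenario with four benchmark points, all with $m_L=m_R=\tilde m$ and $A=0$. We use $g'^2=0.128$ and $g^2=0.425$. All numbers are direct evaluations of the formulae in this paper. The intermediate quantities are given in Table 2 and the results in Table 3, where $R_l=(a_l^{\rm SUSY}-\Delta a_l)/\sigma_l$.

| | BP-1, BP-2, BP-3 | BP-4 |
|---|---|---|
| $(M_1,M_2,\mu)$ | $(0.2,\ 2,\ 1.5)$ | $(0.5,\ 0.5,\ 0.4)$ |
| $W$: $\bar P,\bar N,\bar C$ | 0.2221, 0.0382, 0.0781 | 1.256, 0.838, 5.285 |
| $L,R$: $\bar P,\bar N$ | 0.5998, 0.2832 | 1.256, 0.838 |
| $B$: $\bar P,\bar N$ | 0.9020, 0.7378 | 0.7172, 0.4043 |
| $\Delta/\tan\beta$ | $-2.544\times10^{-3}$ | $-1.000\times10^{-3}$ |
| $\gamma/\tan\beta$ | $6.21\times10^{-4}$ | $2.617\times10^{-3}$ |
| $\kappa$ | 0.818 | 0.564 |

*Table 2: Loop functions and coefficients, in units with $\tilde m=1$.*

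| | BP-1 | BP-2 | BP-3 | BP-4 |
|---|---|---|---|---|
| Data fitted | Cs, eq. (1) | Cs, eq. (1) | Rb, eq. (1) | eq. (4) |
| $\tilde m$ | 800 | 2000 | 800 | 800 |
| $M_1$ | 160 | 400 | 160 | 400 |
| $M_2$ | 1600 | 4000 | 1600 | 400 |
| $\mu$ | 1200 | 3000 | 1200 | 320 |
| $T_0$ | 1500 | 4000 | $-482$ | 2800 |
| $\tan\beta$ | 30 | 5 | 30 | 60 |
| $\delta_0/m_e$ | $-3.11$ | $-19.5$ | $1.00$ | $-5.77$ |
| $a_e^{\rm SUSY}\times10^{13}$ | $-10.0$ | $-10.4$ | $3.3$ | $-8.7$ |
| $a_\mu^{\rm SUSY}\times10^{10}$ | $1.4$ | $-2.1$ | $4.2$ | $27.2$ |
| $R_e$ | $0.06$ | $-0.07$ | $-0.04$ | $0.04$ |
| $R_\mu$ | $-0.38$ | $-0.93$ | $0.06$ | $-0.03$ |
| $\mathcal F_e$ | 3.5 | 19.8 | 1.0 | 6.3 |
| Least $\mathcal F_e$ allowed by eq. (10) | 2.5 | 15.9 | 0.82 | 0.34 |
| $y_\tau$ | 0.332 | 0.053 | 0.332 | 0.653 |
| Lower bound on $S$, eq. (23) | 930 | 500 | 1300 | 990 |

*Table 3: Benchmark points, with dimensionful inputs in GeV. The last row is for $m_A=10$ TeV.*

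BP-1 gives opposite signs with only a mild cancellation in the electron mass: the two terms in eq. (14) are $4.1\,m_e$ and $-3.1\,m_e$. In BP-2 the selectrons are ten times heavier than the limit found in ref. [7]. Its higgsino is about thirty times lighter than in the 2 TeV point of ref. [9].

In BP-3 the electron Yukawa coupling essentially vanishes, so $m_e$ is radiative as in ref. [13]. The rubidium value then follows with no cancellation. BP-4 shows that the data considered in ref. [7] did not require split sleptons either.

In BP-1, BP-2 and BP-3, $\mathcal F_e$ exceeds the minimum for the same $m_{\rm ch}$ by a factor of only 1.2–1.4. The limit that saturates eq. (10) is itself of the form (13). Flavour-dependent soft terms therefore cannot lower the minimal correction to the electron mass, as long as lepton flavour is conserved.

### 3.1 Vacuum stability

Since $|T_0|\gg y_e\tilde m$, the potential has deep charge-breaking minima [13]. The electroweak vacuum outlives the Universe if the bounce action satisfies $S\gtrsim400$ [22]. We bound $S$ from below by comparison with a negative quartic potential, in the spirit of ref. [23]. We work at tree level and zero temperature, keep both Higgs doublets and all sleptons, and set the squarks to zero.

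Let $|L|$ and $|E|$ be the norms of the slepton fields, summed over gauge and flavour indices. Put $\phi^2=|L|^2+|E|^2$ and $\xi=v_u^2-v_d^2>0$. By the triangle inequality, the $SU(2)$ vector $\sum\varphi^\dagger\vec\sigma\varphi$, summed over doublets, has length at least $|H_u|^2-|H_d|^2-|L|^2$. Applying $z^2\ge2\xi z-\xi^2$ to both $D$-terms gives

$$V_D\ge\frac{g^2+g'^2}{8}\Big[2\xi\big(|H_u|^2-|H_d|^2-|L|^2\big)-\xi^2\Big],\tag{19}$$

with equality in the electroweak vacuum, whose energy we call $V_0$.

By the minimisation conditions, the Higgs terms in eq. (19) and the Higgs mass terms add up to at least $m_A^2H^2$, where we define

$$H=|H_d|\sin\beta-|H_u|\cos\beta,\qquad h=|H_u|\sin\beta+|H_d|\cos\beta-v .$$

A positive $|H_u|^4$ term from stop loops can be bounded by its tangent in the same way and does not change this result.

The quartic $F$-terms are non-negative. With $\bar T=\max_l|T_l|$, the cubic terms are at least $-(\bar T|H_d|+y_\tau|\mu||H_u|)\phi^2$. Collecting these estimates,

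$$V-V_0\ge m_A^2H^2+\bar m^2\phi^2-(th+t'H)\phi^2,\tag{20}$$

where

$$\begin{gathered}t=\bar T\cos\beta+y_\tau|\mu|\sin\beta,\qquad t'=\bar T\sin\beta-y_\tau|\mu|\cos\beta,\\ \bar m^2=\min(m_L^2,m_R^2)-\tfrac12m_Z^2-tv .\end{gathered}\tag{21}$$

For $\bar m^2>0$ we complete the squares and set $\rho^2=h^2+\phi^2$:

$$V-V_0\ge-\frac{t^2h^2\phi^2}{4\bar m^2}-\frac{t'^2\phi^4}{4m_A^2}\ge-\lambda\rho^4,\qquad \lambda=\frac{t^2}{16\bar m^2}+\frac{t'^2}{4m_A^2}.\tag{22}$$

Let $S_K$ and $S_V$ be the scalar kinetic and potential parts of the action of a bounce. Stationarity under dilatations gives $S_V=-S_K/2$. The gauge-field action is scale invariant and non-negative, so $S\ge S_K/2$.

Moreover, $S_K\ge\int(\partial\rho)^2$ and $\rho$ vanishes at infinity. The sharp Sobolev inequality in four dimensions [24] states that $\int\rho^4\le\frac{3}{32\pi^2}\big[\int(\partial\rho)^2\big]^2$. Hence

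$$\frac{S_K}{2}\le\lambda\int\rho^4\le\frac{3\lambda S_K^2}{32\pi^2},\qquad\text{and so}\qquad S\ge\frac{8\pi^2}{3\lambda}.\tag{23}$$

This holds for every tunnelling path, including those along the staus. As Table 3 shows, all four points are long-lived for $m_A=10$ TeV. For BP-1, $m_A=4$ TeV already gives $S>450$.

### 3.2 LHC constraints

The coupling $T_0$ has little effect on the spectrum, since $|T_0|v_d/\tilde m^2<0.04$ at all four points. In BP-1 and BP-3 the selectrons and smuons lie within 1% of 800 GeV, and the staus are heavier than 750 GeV. The limits for a light neutralino are about 700 GeV for degenerate selectrons and smuons [25] and 500 GeV for staus [26].

At these two points the wino mass is 1.6 TeV. This exceeds the limit of 1.45 TeV obtained for the most favourable decays through sleptons [27]. The higgsino mass of 1.2 TeV exceeds the limit of 900 GeV for decays to a bino and a boson [28]. BP-2 is heavier still. These three points therefore lie beyond the quoted simplified-model limits without any compression of the spectrum.

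BP-4 has mixed charginos and neutralinos at roughly 300–450 GeV, whose status would require a dedicated recast. It is included only for comparison with ref. [7]. We do not impose the relic density. As in ref. [8], a stable bino would be overproduced in a standard thermal history, so dilution or a decay to a lighter state is needed.

## 4 Alignment from the vacuum energy

So far we have assumed that $\mathbf Y$ is Hermitian. Otherwise, the $T_0$ term is multiplied in the lepton mass basis by a non-trivial unitary matrix $\Theta$. For $|d|=2\times10^{-9}\,{\rm GeV}^{-1}$, the general dipole formulae of ref. [11] give

$${\rm BR}(\mu\to e\gamma)\simeq\frac{\alpha m_\mu^3d^2}{16\Gamma_\mu}\big(|\Theta_{e\mu}|^2+|\Theta_{\mu e}|^2\big)\simeq7\times10^{-6}\big(|\Theta_{e\mu}|^2+|\Theta_{\mu e}|^2\big),\tag{24}$$

and an electron electric dipole moment of about $2\times10^{-23}\,|{\rm Im}\,\Theta_{ee}|\ e\,$cm. The limits of $1.5\times10^{-13}$ [29] and $4.1\times10^{-30}\,e\,$cm [30] require mixing below $10^{-4}$ and a phase below $2\times10^{-7}$.

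Such precision can have a dynamical origin if the orientation of the soft terms is set by pseudo-Goldstone fields [17, 31]. We make two assumptions:

1. The group $U(3)_L\times U(3)_R$ is broken spontaneously to $U(3)_V$ at a high scale. The Goldstone fields form a unitary matrix $\mathbf U$ that transforms like $\mathbf Y$.
2. In the lepton, Higgs and supersymmetry-breaking sectors, this group and CP are broken explicitly only by $\mathbf Y$, which is now an arbitrary complex matrix.

At zeroth order in $\mathbf Y$, the slepton masses are then universal and $\mathbf T=T_0\mathbf U$ with $T_0$ real. This is eq. (13) in the basis $\mathbf U=\mathbf 1$, where the Yukawa matrix is $Z=\mathbf U^\dagger\mathbf Y$.

The vacuum energy is a function of $Z$, invariant under unitary conjugation and under $Z\to Z^*$. The only linear invariant is ${\rm Re\,Tr}Z$, so up to a constant

$$\mathcal V(Z)=-\sigma\,\big[{\rm Re\,Tr}Z+f(Z)\big],\qquad f(0)=0,\quad \nabla f(0)=0 .\tag{25}$$

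A linear term is generated, for example, by gaugino loops [17]. We can take $\sigma>0$ by reversing the signs of $\mathbf U$ and $T_0$ if necessary.

The curvature of the linear term in the electron direction is only of order $y_e$, whereas $f$ contains terms of order $y_\tau^2\gg y_e$. One might expect these to spoil the alignment, but they do not. Let $\|\cdot\|$ be the Frobenius norm, and let $\eta$ bound the Hessian of $f$ on the ball $\|Z\|\le\|\mathbf Y\|$. We show that if

$$2\eta\,\|\mathbf Y\|<1,\tag{26}$$

then the global minimum over $\mathbf U$ lies exactly at $Z=(\mathbf Y^\dagger\mathbf Y)^{1/2}$.

Choose a basis in which $\hat Y=(\mathbf Y^\dagger\mathbf Y)^{1/2}={\rm diag}(y_e,y_\mu,y_\tau)$. By the polar decomposition, $Z=\Omega\hat Y$, where $\Omega$ runs over all unitary matrices. The linear term falls short of its maximum by

$$\epsilon={\rm Re\,Tr}(\hat Y-Z)=\sum_ly_l(1-{\rm Re}\,\Omega_{ll})=\tfrac12\|(\Omega-1)\hat Y^{1/2}\|^2 .\tag{27}$$

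Each term of the sum is non-negative, and the last form implies $\|Z-\hat Y\|^2\le2y_\tau\epsilon$.

Now let $G=\nabla f(\hat Y)$, so that $\|G\|\le\eta\|\mathbf Y\|$. Both $f$ and $\hat Y$ are invariant under conjugation by diagonal phase matrices and under complex conjugation. The same must hold for $G$, which is therefore real and diagonal. It follows that

$$\big|{\rm Re\,Tr}\,G^\dagger(Z-\hat Y)\big|=\Big|\sum_lG_{ll}\,y_l(1-{\rm Re}\,\Omega_{ll})\Big|\le\eta\|\mathbf Y\|\,\epsilon .$$

The Taylor remainder of $f$ about $\hat Y$ is at most $\frac12\eta\|Z-\hat Y\|^2\le\eta\|\mathbf Y\|\epsilon$. Adding the three contributions,

$$\mathcal V(Z)-\mathcal V(\hat Y)\ge\sigma\,\big(1-2\eta\|\mathbf Y\|\big)\,\epsilon .\tag{28}$$

The right-hand side is positive unless $Z=\hat Y$, which proves the claim.

Since $\|\mathbf Y\|\simeq y_\tau$, condition (26) is insensitive to the small Yukawa couplings. It reads $\eta\lesssim1.5$ for BP-1 and $\eta\lesssim9$ for BP-2.

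At the minimum the Yukawa matrix is real, diagonal and non-negative, as assumed in Section 3. The three lepton numbers and CP are unbroken, so lepton flavour violation and lepton electric dipole moments vanish to all orders in these sectors. They can arise only through the CKM phase and the origin of neutrino masses, and the latter must respect the limits below eq. (24). The couplings of the pseudo-Goldstone fields are suppressed by the high breaking scale. We have not studied their cosmology, nor constructed a complete mediation model.

## 5 Conclusions

We have shown that the electron and muon $g-2$ can be fitted together in the MSSM with the same soft terms for all three generations. A common trilinear coupling replaces naive scaling by $a_l=d\,m_l+c\,m_l^2$. This accommodates either value of the fine structure constant together with the present muon result, as well as the 2019 anomalies. The slepton mass splitting, opposite-sign gaugino masses and light selectrons of ref. [7] are not needed. Neither are the very heavy higgsinos of ref. [9] or the flavour-dependent trilinears of ref. [12].

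The cost is a correction to the electron mass, which no flavour-conserving fit can avoid. At one loop and leading order in $v$ it obeys the sharp bound (10), and flavour-blind soft terms can saturate this bound. The benchmark points have a long-lived vacuum at tree level. Under the assumptions of Section 4, the alignment needed for $\mu\to e\gamma$ and the electron electric dipole moment is exact.

For heavy sparticles or small $\tan\beta$, the scenario predicts $a_\mu^{\rm SUSY}\simeq207\,a_e^{\rm SUSY}$. Testing this requires a resolution of the caesium–rubidium discrepancy and a precision of about $10^{-10}$ or better in $\Delta a_\mu$.
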